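\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\pp}{\varphi}
\newcommand{\de}{\delta}
\newcommand{\dd}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\can}{\mathcal{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\pr}{\mathfrak{a}}

\begin{document}

\title{Noether and Belinfante stress-energy tensors for theories with an arbitrary linear spacetime symmetry group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Poincar\'e-invariant theories of tensor fields, the Noether and Belinfante stress-energy tensors (SET) are known to be equivalent at every derivative order. We replace the Lorentz group by an arbitrary closed group $G\subset GL(d,\mathbb R)$ and determine exactly when this result survives. The Noether SET of a given theory can be improved to satisfy the algebraic Ward identities of $G$ if and only if the action is invariant under the full prolongation of the Lie algebra of $G$. All invariant theories have an improved SET if and only if one finite-dimensional linear map is injective. All invariant theories of tensor fields have a Belinfante SET if and only if this map has an equivariant left inverse. In that case we give explicit expressions for this SET and for an antisymmetric superpotential. The Galilei and Carroll groups fail both conditions. The groups of general very special relativity generically satisfy the first and fail the second.
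\end{abstract}

\section{Introduction}

Noether's theorem \cite{Noether} assigns a conserved current to each continuous symmetry of an action. The currents of translations form the Noether, or canonical, SET $\can^\mu{}_\nu$. A second tensor, called the Belinfante, Hilbert or metric SET, is obtained by extending the action $S$ to curved spacetime:
\begin{equation}\label{metric}
T^{\mu\nu}=-2\,\frac{\de S}{\de g_{\mu\nu}}\bigg|_{g=\eta}.
\end{equation}
It is symmetric, while $\can$ in general is not. Belinfante and Rosenfeld \cite{Bel,Ros} showed that on solutions
\begin{equation}\label{BR}
T^\mu{}_\nu=\can^\mu{}_\nu+\dd_\rho B^{\rho\mu}{}_\nu,\qquad B^{\rho\mu}{}_\nu=-B^{\mu\rho}{}_\nu .
\end{equation}

Ilin and Paston \cite{IP} compared the two tensors for Poincar\'e-invariant Lagrangians containing derivatives of tensor fields of any order. They obtained \eqref{BR} with a $B$ that need not be antisymmetric, and proved that the integrals of motion still differ by a surface term. The existence of an antisymmetric $B$ in this setting follows from the algebraic Poincar\'e lemma \cite{Olver,Wald}. There is also a general theory for Lagrangians that are generally covariant from the start \cite{GoMa,FR,LP}.

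Other spacetime symmetries have been studied one group at a time. Removing the trace of the SET requires conformal invariance rather than scale invariance \cite{CCJ,Pol,KNS}. In Galilean theories the natural improvement leaves a residual term, which was argued in \cite{FHHO} to be generically necessary. In Carroll theories, local boost invariance makes the energy flux vanish \cite{BOSS}, and this gives conserved supertranslation currents \cite{DFHR}. We know of no earlier criterion for a general group.

The present paper treats any closed group $G\subset GL(V)$, where $V=\mathbb R^d$ and $d\ge2$, and Lagrangians of any finite order. Let $\g\subset\gl=\gl(V)$ be the Lie algebra of $G$. The analogue of the symmetry of the SET is the Ward identity
\begin{equation}\label{ward}
T\cdot\omega\equiv T^\mu{}_\nu\,\omega^\nu{}_\mu=0\qquad\text{for all }\omega\in\g .
\end{equation}
We call a SET \emph{improved} if it is equivalent to $\can$ and satisfies \eqref{ward}. The analogue of a metric is a $G$-structure, that is, a coframe defined up to local $G$-transformations.

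Two objects control the answer. The first is the prolongation $\pr$ of $\g$. It consists of the polynomial vector fields $\xi$ whose Jacobian $(\dd\xi)^\nu{}_\mu=\dd_\mu\xi^\nu$ lies in $\g$ at every point. The second is the Spencer map
\begin{equation}\label{sigma}
\sigma:S^2V^*\otimes V\to V^*\otimes(\gl/\g),\qquad (\sigma\xi)(u)=\xi(u,\cdot)\bmod\g .
\end{equation}
We identify $\xi\in S^2V^*\otimes V$ with the vector field $\frac12\xi(x,x)$, so that $\g^{(1)}=\ker\sigma$ is the quadratic part of $\pr$. With the precise definitions given below, we prove the following statements.

\begin{itemize}
\item[(I)] A translation-invariant theory has an improved SET if and only if, for some transformation law of the fields, its action is invariant under all $\xi\in\pr$.
\item[(II)] Every $\g$-invariant theory has an improved SET if and only if $\sigma$ is injective.
\item[(III)] Every $G$-invariant theory of tensor fields has a covariant extension to $G$-structures, and hence a Belinfante SET, if and only if $\sigma$ has a $G$-equivariant left inverse. The Belinfante SET of any extension is an improved SET.
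\end{itemize}
For the Lorentz group the left inverse is given by the Christoffel formula, and (III) contains the equivalence proved in \cite{IP}.

The tools are classical: variational homotopy formulae \cite{Olver}, prolongations and canonical connections of $G$-structures \cite{Sternberg,JMF}, and normal coordinates \cite{VT}. The closest general result to (I) is the Noether theorem for constrained symmetry parameters of Hydon, Mansfield and King \cite{HM,HK}. In their language $T$ is a Lagrange multiplier for the constraint $\dd\xi\in\g$. What is needed here is a multiplier that is local and independent of $x$, and we construct one explicitly.

\section{The proof of the criterion for improving Noether SET}

Consider real commuting fields $\pp_A$ with a Lagrangian
\begin{equation}
L(\pp_A,\dd_{\al_1}\pp_A,\dots,\dd_{\al_1}\cdots\dd_{\al_n}\pp_A),\qquad E^A=\frac{\de L}{\de\pp_A}.
\end{equation}
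A \emph{local function}, such as $L$, is a smooth function of the fields and finitely many of their derivatives. It is defined for all their values and has no explicit dependence on $x$. We write $f[t\pp]$ for its value on the field $t\pp$. The notation $f\simeq f'$ means that $f-f'$ is a total divergence, which may involve $x$ and auxiliary functions. The notation $f\approx0$ means that $f$ is a linear combination, with local coefficients, of the $E^A$ and their derivatives.

Define symmetric coefficients $\pi$ by $\de L=\sum_{j=0}^n\pi^{A\al_1\dots\al_j}\dd_{\al_1}\cdots\dd_{\al_j}\de\pp_A$. An empty product of derivatives equals $1$. The Noether SET is
\begin{equation}
\can^\mu{}_\nu=\sum_{j=1}^n\sum_{i=1}^j(-1)^{i+j}
\bigl(\dd_{\al_{i+1}}\cdots\dd_{\al_j}\pi^{A\mu\al_2\dots\al_j}\bigr)
\dd_{\al_2}\cdots\dd_{\al_i}\dd_\nu\pp_A-\de^\mu_\nu L ,
\end{equation}
and it obeys $\dd_\mu\can^\mu{}_\nu=-E^A\dd_\nu\pp_A$. An \emph{improved SET} is a tensor that satisfies \eqref{ward} and has the form
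\begin{equation}\label{imp}
T^\mu{}_\nu=\can^\mu{}_\nu+W^\mu{}_\nu+\dd_\rho B^{\rho\mu}{}_\nu+c^\mu{}_\nu,\qquad
W\approx0,\qquad B^{\rho\mu}{}_\nu=-B^{\mu\rho}{}_\nu .
\end{equation}
Here $B$ is local and $c$ is a constant shift of the vacuum value. Requiring only $T\cdot\omega\approx0$ would give nothing more, since the discrepancy can be absorbed into $W$.

We need two standard identities. Both remain valid if explicit dependence on $x$ is allowed. First, integrating $df[t\pp]/dt$ from $0$ to $1$ gives
\begin{equation}\label{hom}
f\simeq f[0]+\int_0^1\pp_A\,\frac{\de f}{\de\pp_A}[t\pp]\,dt .
\end{equation}
Second, suppose that $\dd_\mu U^\mu=0$ identically. The variation of $U^\mu$ has a unique representation
\[
\de U^\mu=\sum_{k\ge0}\dd_{\rho_1}\cdots\dd_{\rho_k}\bigl(\de\pp_A\,U^{A\mu|\rho_1\dots\rho_k}\bigr)
\]
with coefficients symmetric in the $\rho$'s. By this uniqueness, $\dd_\mu\de U^\mu=0$ implies that their symmetrization over $\mu,\rho_1,\dots,\rho_k$ vanishes. It follows that $U^\mu=U^\mu[0]+\dd_\rho B^{\rho\mu}$, where
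\begin{equation}\label{super}
B^{\rho\mu}=\sum_{k\ge1}\frac{k}{k+1}\,\dd_{\rho_2}\cdots\dd_{\rho_k}
\Bigl(\pp_A\int_0^1\bigl(U^{A\mu|\rho\rho_2\dots\rho_k}-U^{A\rho|\mu\rho_2\dots\rho_k}\bigr)[t\pp]\,dt\Bigr).
\end{equation}
Indeed, in $\dd_\rho B^{\rho\mu}$ the second term contributes $1/k$ times the first, and the sum is $\int_0^1dt\,dU^\mu[t\pp]/dt$.

By a \emph{transformation law} we mean any expression
\begin{equation}\label{law}
\de_\xi\pp_A=\xi^\nu\dd_\nu\pp_A+\sum_{k=1}^r\Phi_A^{\mu_1\dots\mu_k}{}_\nu\,\dd_{\mu_1}\cdots\dd_{\mu_k}\xi^\nu
\end{equation}
with local coefficients $\Phi$. This covers tensors, spinors and nonlinear realizations, and no closure of the algebra is assumed. The action is invariant under $\xi$ if $\de_\xi L\simeq0$. The theory is \emph{$\g$-invariant} if, for some law, this holds for all $\xi=\omega x$ with $\omega\in\g$.

For arbitrary $\xi(x)$, integration by parts in $\de_\xi L\simeq E^A\de_\xi\pp_A$ gives
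\begin{equation}\label{W}
\de_\xi L\simeq(\can+W)\cdot\dd\xi,\qquad
W^\mu{}_\nu=\sum_{k=1}^r(-1)^{k-1}\dd_{\mu_2}\cdots\dd_{\mu_k}\bigl(E^A\Phi_A^{\mu\mu_2\dots\mu_k}{}_\nu\bigr).
\end{equation}
Suppose that a local tensor $T$ also satisfies
\begin{equation}\label{key}
\de_\xi L\simeq T\cdot\dd\xi\qquad\text{for arbitrary }\xi(x).
\end{equation}
Varying with respect to $\xi$ shows that $U=T-\can-W$ is identically conserved. Hence \eqref{key} implies the representation \eqref{imp}, with $c=U[0]$ and with $B$ given by \eqref{super}.

We now prove (I). Suppose first that an improved SET exists. Write $W^\mu{}_\nu=\sum_Jw_A^{\mu J}{}_\nu\,\dd_JE^A$, where $J$ is a multi-index, and choose the law
\[
\de_\xi\pp_A=\xi^\nu\dd_\nu\pp_A+\sum_J(-\dd)_J\bigl(w_A^{\mu J}{}_\nu\,\dd_\mu\xi^\nu\bigr).
\]
Then $\de_\xi L\simeq(\can+W)\cdot\dd\xi\simeq T\cdot\dd\xi$. For $\xi\in\pr$ the last expression vanishes by \eqref{ward}.

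Conversely, suppose that $\de_\xi L\simeq0$ for all $\xi\in\pr$. For arbitrary $\xi(x)$, expand
\begin{equation}\label{P}
\frac{\de(\de_\xi L)}{\de\pp_A}=\sum_{k=0}^NP^A_k\cdot\dd^k\xi ,
\end{equation}
where $P^A_k$ is a local function with values in the dual of $S^kV^*\otimes V$. For $k\ge1$ let
\[
\sigma_k:S^kV^*\otimes V\to S^{k-1}V^*\otimes(\gl/\g)
\]
send $\dd^k\xi$ to $\dd^{k-1}(\dd\xi\bmod\g)$. Its kernel is the part of $\pr$ that is homogeneous of degree $k$.

Substitute such a homogeneous field into \eqref{P} and put $x=0$. The left-hand side vanishes and only the $k$th term remains on the right. Thus $P^A_k$ annihilates $\ker\sigma_k$. Constant fields give $P^A_0=0$ in the same way. Choose linear maps $\tau_k$ with $\sigma_k\tau_k\sigma_k=\sigma_k$. Since $1-\tau_k\sigma_k$ takes values in $\ker\sigma_k$, we obtain
\begin{equation}\label{factor}
P^A_k\cdot\dd^k\xi=(\tau_k^*P^A_k)\cdot\dd^{k-1}(\dd\xi\bmod\g).
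\end{equation}

Now apply \eqref{hom} to $f=\de_\xi L$. The term $f[0]$ is a combination of derivatives of $\xi$ with constant coefficients. It contains no undifferentiated $\xi$, because $(\dd_\nu L)[0]=0$, so it is a divergence. Using \eqref{factor} in the other term and integrating by parts, we obtain \eqref{key} with
\begin{equation}\label{Tgen}
T^\mu{}_\nu=\sum_{k=1}^N(-1)^{k-1}\dd_{\rho_2}\cdots\dd_{\rho_k}
\Bigl(\pp_A\int_0^1(\tau_k^*P_k^A)^{\rho_2\dots\rho_k|\mu}{}_\nu[t\pp]\,dt\Bigr).
\end{equation}
In the indices $\mu,\nu$ each term belongs to $(\gl/\g)^*$, so \eqref{ward} holds. Thus $T$ is an improved SET, and (I) is proved. Only fields $\xi$ of degree at most $N$ were used, so for a given law the criterion is a finite test.

The same tensor gives the integrals of motion of all $\xi\in\pr$. Keeping the divergences in \eqref{W}, one finds
\[
\dd_\mu(T^\mu{}_\nu\xi^\nu)=-E^A\de_\xi\pp_A+\dd_\mu v^\mu ,
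\]
where $v^\mu$ vanishes on solutions. A Noether current $j^\mu_\xi$ satisfies $\dd_\mu j_\xi^\mu=-E^A\de_\xi\pp_A$. Hence $T^\mu{}_\nu\xi^\nu-j^\mu_\xi-v^\mu$ is identically conserved. By \eqref{super}, and the ordinary Poincar\'e lemma for its field-independent part, it is the divergence of an antisymmetric tensor. The corresponding charges therefore differ by a surface integral. For translations and $c=0$ this reads
\begin{equation}\label{surf}
\int d^{d-1}x\,(T^0{}_\nu-\can^0{}_\nu)=\oint dS_i\,B^{i0}{}_\nu .
\end{equation}

We turn to (II). If $\xi\in\pr$ is homogeneous of degree $k\ge2$, its derivatives of order $k-2$ lie in $\g^{(1)}$. So if $\sigma$ is injective, $\pr$ consists only of translations and the fields $\omega x$. By (I), every $\g$-invariant theory then has an improved SET.

For the converse, consider the free theory
\begin{equation}\label{test}
L_0=\lambda^{\mu\nu}\dd_\mu\dd_\nu\phi ,
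\end{equation}
where $\phi$ is a scalar and $\lambda^{\mu\nu}$ is a symmetric tensor density of weight one. It is invariant under all affine transformations. Suppose that it has an improved SET. By (I), its action is invariant under all $\xi\in\pr$ for some law \eqref{law}.

A symmetry of an action satisfies the linearized field equations on every solution \cite{Olver}. In particular, $\dd_\mu\dd_\nu\de_\xi\phi=0$ on the solution $\lambda=0$, $\phi=p\cdot x$, where $p$ is any covector. Take $\xi\in\g^{(1)}$ and a vector $u$ with $p\cdot u=0$. On the line $x=su$ the fields and all their derivatives are constant, and so are the coefficients $\Phi$. On this line
\[
\de_\xi\phi=\tfrac12s^2\,p\cdot\xi(u,u)+(\text{an affine function of }s),
\]
whence $p\cdot\xi(u,u)=0$. Since $p$ is arbitrary, we conclude that
\begin{equation}\label{par}
\xi(u,u)\text{ is proportional to }u\qquad\text{for all }u\in V,\ \xi\in\g^{(1)} .
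\end{equation}

The identities $u^\mu\xi^\nu(u,u)=u^\nu\xi^\mu(u,u)$ give $\xi(u,u)=2a(u)u$ for a covector $a$. Then $\xi(v,\cdot)=a(v)\,1+v\otimes a$ belongs to $\g$ for every $v$. Suppose that $a\ne0$, and choose $v\ne0$ with $a(v)=0$. Then $v\otimes a\in\g$, so the vector field $a(x)^2v$ belongs to $\g^{(1)}$. It violates \eqref{par} whenever $a(u)\ne0$. Hence $a=0$ and $\g^{(1)}=0$, which proves (II).

This obstruction does not depend on our meaning of $\approx$. The equations of \eqref{test} are linear and homogeneous with constant coefficients. Every finite jet obeying them and their derivatives is therefore the jet of a polynomial solution. By Hadamard's lemma, every local function that vanishes on all solutions is $\approx0$.

\section{The proof of the relation between Noether and Belinfante SET}

From now on the $\pp_A$ are components of tensors or tensor densities, and $\de_\xi$ is the Lie derivative,
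\begin{equation}\label{lie}
\de_\xi\pp_A=\xi^\nu\dd_\nu\pp_A+(\Sigma^\mu{}_\nu\pp)_A\,\dd_\mu\xi^\nu ,\qquad
W^\mu{}_\nu=E^A(\Sigma^\mu{}_\nu\pp)_A ,
\end{equation}
with constant matrices $\Sigma^\mu{}_\nu$. The theory is \emph{$G$-invariant} if $L$ transforms as a scalar density, up to a divergence, under $x\to gx$ for $g\in G$. The $E^A$ are then $G$-covariant. By \eqref{hom} we may replace $L$ by $\int_0^1\pp_AE^A[t\pp]\,dt$ if necessary. So we assume that $L$ is exactly a density under $G$.

A $G$-structure is a coframe $\vartheta^a_\mu(x)$ defined up to $\vartheta\to g(x)\vartheta$ with $g(x)\in G$. A \emph{covariant extension} of $L$ is a local function $\hat L(\vartheta,\pp)$, defined for invertible $\vartheta$, with two properties. Its action is invariant under these transformations and under diffeomorphisms, and $\hat L(1,\pp)\simeq L$. Its Belinfante SET is
\begin{equation}\label{belG}
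T^\mu{}_\nu=-\frac{\de\hat L}{\de\vartheta^\nu_\mu}\bigg|_{\vartheta=1}.
\end{equation}
For the Lorentz group this is \eqref{metric}.

Local $G$-invariance at $\vartheta=1$ gives \eqref{ward}. A diffeomorphism acts there by $\de_\xi\vartheta=\dd\xi$, so its invariance gives \eqref{key}. Thus \eqref{belG} is an improved SET, with $W$ from \eqref{lie} and $B$ from \eqref{super}. This is the second assertion of (III). If $\hat L$ is exactly a density and $\hat L(1,\pp)=L$, then $\hat L=|\det\vartheta|\,L[0]$ for $\pp=0$ and constant $\vartheta$. In that case $c=0$, and \eqref{BR} and \eqref{surf} hold on solutions.

The tensor \eqref{belG} is also $G$-covariant. Indeed, the map $x\to gx$, combined with the constant frame transformation $g$, preserves both the action and the coframe $\vartheta=1$.

To prove necessity in (III), suppose that the theory \eqref{test} has a covariant extension, with Belinfante SET $T$. For a matrix function $h(x)$, put
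\[
Q_{\mu\nu}(h)=\frac{\de(T\cdot h)}{\de\lambda^{\mu\nu}} .
\]
This is a $G$-covariant linear differential operator in $h$, and it depends only on $h\bmod\g$. A direct calculation gives
\[
\de_\xi L_0=\dd_\rho(\xi^\rho L_0)+\lambda^{\mu\nu}\,\dd_\mu\dd_\nu\xi^\rho\,\dd_\rho\phi .
\]
So \eqref{key} implies $Q_{\mu\nu}(\dd\xi)=\dd_\mu\dd_\nu\xi^\rho\,\dd_\rho\phi$.

Given $X\in V^*\otimes(\gl/\g)$, take $h$ linear in $x$ with $h(x)\bmod\g=X(x)$, and define
\[
\tau(X)^\rho_{\mu\nu}=\frac{\dd Q_{\mu\nu}(h)}{\dd(\dd_\rho\phi)}\bigg|_{x=0,\ \phi\equiv0,\ \lambda\equiv0}.
\]
The map $\tau$ is linear. It is $G$-equivariant, because $G$ acts linearly on the derivatives of the fields and preserves their order. Taking $h=\dd\xi$ with quadratic $\xi$ gives $\tau\sigma=1$, as required.

To prove sufficiency, let $\tau$ be an equivariant left inverse of $\sigma$. Put $e=\vartheta^{-1}$ and
\begin{equation}\label{Gamma}
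X^a_{cb}=e^\rho_ce^\mu_b\,\dd_\rho\vartheta^a_\mu\bmod\g,\qquad
\Gamma^\nu_{\rho\mu}=e^\nu_a\vartheta^c_\rho\vartheta^b_\mu\,\tau(X)^a_{cb},
\end{equation}
where the reduction modulo $\g$ refers to the indices $a,b$. Under $\vartheta\to g(x)\vartheta$, the inhomogeneous term $(\dd_\rho g)g^{-1}$ lies in $\g$. Hence $X$ transforms covariantly and $\Gamma$ is unchanged.

Under a change of coordinates we have
\[
X=X'+\sigma\kappa,\qquad \kappa^a_{cb}=\vartheta'^a_\al e^\rho_ce^\mu_b\,\dd_\rho\dd_\mu x'^\al .
\]
Since $\tau\sigma=1$, the quantity $\Gamma$ acquires the inhomogeneous term $(\dd x^\nu/\dd x'^\al)\,\dd_\rho\dd_\mu x'^\al$. It is therefore a symmetric affine connection determined by the $G$-structure.

For a point $x_0$, let $y$ be the normal coordinates of $\Gamma$ centred at $x_0$, with $dy^a=\vartheta^a$ there. Let $\pp^{(y)}$ be the components of the fields in these coordinates. Define
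\begin{equation}\label{Lhat}
\hat L(x_0)=|\det\vartheta(x_0)|\;L[\pp^{(y)}]\big|_{y=0}.
\end{equation}
This is a local function, since the Taylor coefficients of $y(x)$ are polynomials in $\vartheta$, $\Gamma$ and the derivatives of $\Gamma$. A change of coframe replaces $y$ by $g(x_0)y$, which leaves \eqref{Lhat} unchanged because $L$ is a density under $G$. By construction $\hat L$ is a scalar density, and it equals $L$ at $\vartheta=1$. This completes the proof of (III).

The Belinfante SET of \eqref{Lhat} can be expressed through $L$ alone. The Leibniz rule gives
\begin{equation}\label{dL}
\de_\xi L=\dd_\nu(\xi^\nu L)+\sum_{k=1}^{n+1}\Lambda^{\mu_1\dots\mu_k}{}_\nu\,\dd_{\mu_1}\cdots\dd_{\mu_k}\xi^\nu ,
\end{equation}
where
\begin{multline}\label{Lambda}
\Lambda^{\mu_1\dots\mu_k}{}_\nu=\sum_{l\ge0}\Bigl[\binom{k+l}{l}\pi^{A\mu_1\dots\mu_k\al_1\dots\al_l}\,\dd_{\al_1}\cdots\dd_{\al_l}\dd_\nu\pp_A\\
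+\binom{k-1+l}{l}\pi^{A\al_1\dots\al_l(\mu_1\dots\mu_{k-1}}\,\dd_{\al_1}\cdots\dd_{\al_l}(\Sigma^{\mu_k)}{}_\nu\pp)_A\Bigr]-\de_{k1}\de^{\mu_1}_\nu L .
\end{multline}
Each $\Lambda$ has differential order at most $n$. For the law \eqref{lie} one can therefore take $N=2n+1$ in \eqref{P}.

Put $\vartheta=1+h$ and work to first order in $h$, so that $\Gamma=\tau(\dd h\bmod\g)$. With $z=x-x_0$, integration of the geodesic equation gives $y=z+\zeta(z)$, where
\[
\zeta^\nu(z)=h^\nu{}_\mu(x_0)z^\mu+\sum_{k\ge2}\frac1{k!}\,\dd_{\mu_3}\cdots\dd_{\mu_k}\Gamma^\nu_{\mu_1\mu_2}(x_0)\,z^{\mu_1}\cdots z^{\mu_k}
\]
as a Taylor series. Then $\pp^{(y)}=\pp-\de_\zeta\pp$. We apply \eqref{dL} at $z=0$, where the term $L\,\dd_\nu\zeta^\nu$ cancels the variation of $\det\vartheta$. The result is
\[
\hat L=L-\Lambda^\mu{}_\nu h^\nu{}_\mu-\sum_{k\ge2}\Lambda^{\mu_1\dots\mu_k}{}_\nu\,\dd_{\mu_3}\cdots\dd_{\mu_k}\Gamma^\nu_{\mu_1\mu_2}+O(h^2).
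\]
Integration by parts now gives
\begin{equation}\label{closed}
T^\mu{}_\nu=\Lambda^\mu{}_\nu-\dd_\rho(\tau^*M)^{\rho|\mu}{}_\nu,\qquad
M^{\rho\mu}{}_\nu=\sum_{k=2}^{n+1}(-1)^k\dd_{\mu_3}\cdots\dd_{\mu_k}\Lambda^{\rho\mu\mu_3\dots\mu_k}{}_\nu .
\end{equation}

We can also describe the Belinfante SET of all other extensions, provided that $\gl=\g\oplus\mathfrak m$ with a $G$-invariant subspace $\mathfrak m$. Let $T'$ be any $G$-covariant improved SET with $W$ as in \eqref{lie} and with $T'[0]=T[0]$. We claim that $T'$ is the Belinfante SET of some extension.

The difference $U=T'-T$ is covariant, identically conserved, obeys \eqref{ward} and vanishes at $\pp=0$. Put
\[
R(h)=\int_0^1\pp_A\,\frac{\de(U\cdot h)}{\de\pp_A}[t\pp]\,dt .
\]
By \eqref{hom}, $R(h)\simeq U\cdot h$. Moreover $R$ is a density under $G$ and depends only on $h\bmod\g$. It vanishes identically for $h=\dd\xi$, since $U\cdot\dd\xi$ is a divergence.

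In normal coordinates the coframe equals $1$ at $y=0$. Near this point it factors uniquely as $g(y)\exp m(y)$, with $g(y)\in G$ close to $1$ and $m(y)\in\mathfrak m$ small. A change of coframe transforms $m$ as a tensor under $y\to g(x_0)y$. Therefore
\[
\hat L'=\hat L-|\det\vartheta|\,R(m)[\pp^{(y)}]\big|_{y=0}
\]
is another covariant extension. To first order $m=h-\dd\zeta\bmod\g$, so $\hat L'-\hat L=-R(h)\simeq-U\cdot h$. The Belinfante SET of $\hat L'$ is thus $T+U=T'$, as claimed.

\section{Examples}

\emph{The Lorentz group and its subgroups.} The map $\tau$ is defined by
\[
\Gamma_{\nu,\rho\mu}=\tfrac12(\dd_\rho H_{\mu\nu}+\dd_\mu H_{\rho\nu}-\dd_\nu H_{\rho\mu}),\qquad H_{\mu\nu}=h_{\mu\nu}+h_{\nu\mu}.
\]
It also serves for every closed subgroup. Formula \eqref{closed} becomes
\begin{equation}
T^{\mu\nu}=\Lambda^{\mu\nu}-\dd_\rho\bigl(M^{\rho\mu\nu}+M^{\rho\nu\mu}-M^{\mu\nu\rho}\bigr).
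\end{equation}
For the full Lorentz group the symmetric matrices form an invariant complement $\mathfrak m$, so the last result of Section 3 applies.

\emph{Dilatations.} If $\g=\mathfrak{co}$ consists of Lorentz transformations and dilatations, then $\pr$ is the algebra of polynomial conformal vector fields. Statement (I) gives the known criterion for a symmetric traceless SET \cite{CCJ,Pol}, at any derivative order.

\emph{The Galilei group.} Here \eqref{ward} requires $T^{[ij]}=0$ and $T^t{}_i=0$. The field $t^2\dd_i$ lies in $\g^{(1)}$. By (II), there are Galilei-invariant theories in which no improvement whatever removes the residual term found in \cite{FHHO}.

\emph{The Carroll group.} Here \eqref{ward} requires $T^{[ij]}=0$ and zero energy flux, $T^i{}_t=0$. The prolongation consists of Euclidean motions of space and all polynomial supertranslations $f(\mathbf x)\dd_t$. Boosts correspond to linear $f$. No bound on the degree of $f$ suffices for all theories. To see this, take $k\ge1$ and
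\[
L_k=\chi^\mu\dd_\mu\dd_t\phi+\lambda^{i_1\dots i_{k+1}}\dd_{i_1}\cdots\dd_{i_{k+1}}\phi ,
\]
which is rotation invariant.

If $f\dd_t$ acts on every component as on a scalar, the variation of $L_k$ is
\[
\dd_t(fL_k)+\lambda^{i_1\dots i_{k+1}}\,(\dd_{i_1}\cdots\dd_{i_{k+1}}f)\,\dd_t\phi
\]
plus terms linear in $\dd_\mu\dd_t\phi$ and its derivatives. These extra terms contain $f$ only through its derivatives, so they are cancelled by a variation of $\chi^\mu$ of the form allowed in \eqref{law}. The action is therefore invariant whenever $\deg f\le k$.

Now take $\deg f=k+1$, an arbitrary law \eqref{law}, and the solution $\chi=\lambda=0$, $\phi=t$. At $t=0$ the coefficients $\Phi$ are constant, so $\de_\xi\phi$ equals $f$ plus a polynomial of lower degree. This violates the linearized equation $\dd_{i_1}\cdots\dd_{i_{k+1}}\de_\xi\phi=0$. By (I), $L_k$ has no improved SET.

\emph{General very special relativity.} Let $d=4$. Choose null vectors $q,\bar q$ with $q\cdot\bar q=1$, and vectors $e_1,e_2$ orthogonal to them with $e_i\cdot e_j=\de_{ij}$. Let $G_b$ consist of the maps $e^{bs}O$, where $O$ is a proper orthochronous Lorentz transformation with $Oq=e^sq$. This is the linear part of the group $DISIM_b(2)$ of \cite{GGP}. We show that for $b\ne0,-1$ the map $\sigma$ is injective but has no equivariant left inverse.

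For a Lorentz generator $\omega$, the map $a\,1+\omega\mapsto\omega q-(a/b)q$ identifies $\mathfrak{co}/\g$ with $q^\perp$. The quadratic conformal vector fields are
\[
\xi_\Upsilon(u,v)=(\Upsilon\cdot u)v+(\Upsilon\cdot v)u-(u\cdot v)\Upsilon,\qquad\Upsilon\in V,
\]
and they contain $\g^{(1)}$. Under the identification above,
\begin{equation}\label{vsr}
(\sigma\xi_\Upsilon)(u)=(\Upsilon\cdot q)u-(u\cdot q)\Upsilon-b^{-1}(\Upsilon\cdot u)q .
\end{equation}
Suppose that this vanishes. Taking $u=e_1$ and $u=e_2$ gives $\Upsilon=\al q$. Taking $u=\bar q$ then gives $\al(1+b^{-1})=0$. So $\sigma$ is injective.

Next, the null rotation $Zv=(e_1\cdot v)q-(q\cdot v)e_1$ belongs to $\g$. Its action on $\mathfrak{co}/\g$ is its usual action on $q^\perp$. Put
\[
X(u)=-(e_1\cdot u)e_2-b^{-1}(e_2\cdot u)e_1\in q^\perp .
\]
Then
\[
(Z\cdot X)(u)=ZX(u)-X(Zu)=-(q\cdot u)e_2-b^{-1}(e_2\cdot u)q=(\sigma\xi_{e_2})(u).
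\]
An equivariant left inverse $\tau$ would give $Z\cdot\tau(X)=\xi_{e_2}$.

Apply to both sides the equivariant contraction that sends $\xi$ to the covector $u\mapsto\operatorname{tr}\xi(u,\cdot)$, and evaluate at $u=e_2$. The left-hand side gives $0$, because $Ze_2=0$. The right-hand side gives $4$. This is a contradiction. Thus every $G_b$-invariant theory has an improved SET, but the theory \eqref{test} has no covariant extension to $G_b$-structures.

\section{Conclusion}

We have determined the linear symmetry groups to which the equivalence of the Noether and Belinfante SET extends, for Lagrangians of any finite order. In the Poincar\'e case two facts come together: the Noether SET can be improved, and the theory can be coupled to the corresponding geometry. In general they are different. The first holds for all theories exactly when the map \eqref{sigma} is injective. The second holds for all theories of tensor fields exactly when this map has an equivariant left inverse. One free theory, \eqref{test}, detects both failures for every group. When the left inverse exists, a Belinfante SET is given by \eqref{closed}, and it is related to the Noether SET by \eqref{imp} and \eqref{super}.

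For an individual theory, statement (I) decides whether an improved SET exists for any group, and \eqref{Tgen} constructs it. We have not classified the individual theories that admit a covariant extension when there is no equivariant left inverse. That problem includes the question of when conformal invariance implies Weyl invariance, where exceptions are known \cite{KM}.

\end{document}
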